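\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\newcommand{\arxiv}[1]{\href{http://arxiv.org/abs/#1}{\texttt{arXiv:#1}}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\st}{st}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{\Large Counting non-local gluings of simplices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every triangulated manifold can be assembled from a tree of simplices by gluing boundary faces in pairs. Exponential bounds on the number of triangulations are known when these gluings are required to be local. In three dimensions, Mogami's rule of 1995 only asks that the two triangles share a vertex, and it has remained open whether it produces all triangulated 3-spheres. We show that it does not. In every dimension $d\geq 3$ and for every rule of bounded range, there are spheres of bounded degree with $N$ facets which need a number of non-local gluings proportional to $N$. We also prove that at most $C^N N^m$ triangulated 3-manifolds can be built with $m$ exceptions to Mogami's rule. It follows that the spheres built with $O(N/\log N)$ exceptions form an exponentially small fraction of all triangulated 3-spheres. Both counting results extend to higher dimensions.
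\end{abstract}

\section{Introduction}

The number of triangulations of the 2-sphere grows exponentially with the number of triangles. One way to see this is to cut a triangulation open into a tree of triangles, which can then be closed again by repeatedly gluing two adjacent boundary edges. Whether there are also exponentially many triangulated 3-spheres with $N$ tetrahedra was asked by Ambj\o rn, Durhuus and Jonsson \cite{ADJ}, who needed such a bound to define simplicial quantum gravity, and later by Gromov \cite{Gromov}. The published bounds which apply to all spheres are factorial, such as $C^N N^{N/6}$ for colored triangulations \cite{ChapuyPerarnau}.

The main approach has been to imitate the two-dimensional argument. Durhuus and Jonsson \cite{DurhuusJonsson} called a triangulation \emph{locally constructible} (LC) if it is obtained from a tree of tetrahedra by repeatedly gluing two boundary triangles which share an edge. They proved an exponential bound for this class and conjectured that it contains all 3-spheres. Benedetti and Ziegler \cite{BenedettiZiegler} disproved the conjecture, using spheres in which a complicated knot has few edges.

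Mogami \cite{Mogami} proposed in 1995 to require only that the two triangles share a vertex. Benedetti and Pavelka \cite{BenedettiPavelka} placed this rule in a hierarchy of $t$-LC triangulations, defined in every dimension $d$, where the two faces to be glued must share a face of dimension $d-1-t$. They proved that 2-LC manifolds, which are Mogami's when $d=3$, are exponentially many. The exponential bound for 3-spheres would therefore follow if all of them were 2-LC. Benedetti \cite{Benedetti} found 3-balls which are not, but the case of spheres has stayed open: Durhuus and Pavelka \cite{DurhuusPavelka} recently noted that no 3-sphere outside this class is known. This is the question we settle here.

Some of our tools resemble those with which Bonzom and Lionni \cite{BonzomLionni} studied gluings of octahedra. They read the edges of a triangulation as the faces of a few combinatorial maps which share their edges. They then control those faces through one operation, the unhooking of an edge, which in each map either splits a face or merges two. Their extremal gluings are generated by inserting a fixed building block, or bubble, in a tree-like fashion. We study a different quantity, the least number of non-local gluings needed to assemble a triangulation, which we call its \emph{defect}. Bubble insertions bound the defect from below, while the splitting and merging of faces bound the number of triangulations at fixed defect.

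We find that \emph{in every dimension $d\geq 3$ there are spheres which are not $t$-LC for any $t\leq d-1$}. They can be taken with bounded degree and with a defect proportional to $N$, which is the largest possible order. This remains true if one allows all gluings which close a cycle within a fixed distance. On the other hand, at most $C^N N^m$ manifolds are 2-LC up to $m$ exceptional gluings, so that the exponential bound of \cite{BenedettiPavelka} survives $O(N/\log N)$ exceptions. We prove that even this larger class contains only an exponentially small fraction of all spheres. No assumption on the total number of spheres is needed.

The use of knot groups as obstructions comes from Lickorish \cite{Lickorish} and from Benedetti and Ziegler \cite{BenedettiZiegler}. Their hypothesis, that the knot has few edges, does not control Mogami's rule, because gluings around a single vertex of the knot can create many generators of its group. We ask instead that the knot meet few facets, and we show that this does not limit its complexity. For $d\geq 5$, the bare existence of a sphere which is not $(d-1)$-LC can also be extracted from Novikov's theorem on the unrecognizability of spheres \cite{VKF}. That argument is not available in dimensions 3 and 4.

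Section \ref{sec:Gluings} defines gluing sequences, defects and bubbles. Section \ref{sec:Topology} relates gluing sequences to fundamental groups and constructs the knots. In Section \ref{sec:Maximizing} we prove the main result, Theorem \ref{thm:Main}, and we adapt it to gluings of octahedra and to the intermediate levels of the hierarchy. Section \ref{sec:Enumeration} contains the count at fixed defect, Theorem \ref{thm:Count}, and the result on typical spheres, Theorem \ref{thm:Rare}.

\section{Gluings of simplices} \label{sec:Gluings}

\subsection{Triangulations and dual graphs}

Throughout, $d\geq 3$. A \emph{triangulation} is a finite connected simplicial complex which is a closed PL manifold of dimension $d$. It is a \emph{$d$-sphere} if it is PL homeomorphic to the boundary of a $(d+1)$-simplex. Triangulations are counted up to isomorphism. Faces of dimension $d$ and $d-1$ are called \emph{facets} and \emph{ridges}, and $N$ denotes the number of facets. Distances and degrees of vertices are taken in the 1-skeleton. We refer to \cite{RourkeSanderson} for elementary PL topology.

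The \emph{dual graph} $G$ of a triangulation $S$ has a node for each facet and an edge for each ridge. It is regular of degree $d+1$, and we draw it in $S$ through the barycenters of the facets and ridges. For a face $\tau$, the facets and ridges containing $\tau$ form a subgraph $G_\tau$, which is the dual graph of the link of $\tau$. In particular $G_\emptyset = G$.

The \emph{open star} $\st(v)$ of a vertex $v$ is the set where its barycentric coordinate $\lambda_v$ is positive. It is contractible, it contains $G_v$, and it is disjoint from every subcomplex which does not contain $v$.

\subsection{Local gluings and defects}

A \emph{gluing sequence} of $S$ is an ordering $e_1, e_2, \dotsc$ of all the edges of $G$ such that $e_1, \dotsc, e_{N-1}$ form a spanning tree. Let $G_i$ be the spanning subgraph with edges $e_1, \dotsc, e_i$, and let $K_i$ be the complex obtained from $N$ disjoint facets by gluing them along those ridges only. Thus $K_{N-1}$ is a tree of simplices and the last complex is $S$. We reserve the word \emph{gluing} for the edges $e_i$ with $i\geq N$. Such a gluing \emph{closes} a cycle $\gamma$ if $\gamma$ consists of $e_i$ and a path of $G_{i-1}$.

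The ridge $e_i$ has two copies on the boundary of $K_{i-1}$, and each of them contains one copy of every face $\tau$ of $e_i$. These two copies of $\tau$ coincide in $K_{i-1}$ exactly when the ends of $e_i$ are joined by a path of $G_{i-1}\cap G_\tau$. The usual locality rules therefore take the following form.

\begin{definition}
Let $1\leq t\leq d$. A gluing is \emph{$t$-local} if it closes a cycle of $G_\tau$ for some face $\tau$ of dimension $d-1-t$. The \emph{defect} $\delta_t(S)$ is the least number of gluings which are not $t$-local in a gluing sequence of $S$. The triangulation is \emph{$t$-LC} if $\delta_t(S)=0$.
\end{definition}

Every gluing is $d$-local. The 1-LC triangulations are the locally constructible ones, and Mogami's rule is the case $t=d-1$, where $\tau$ is a vertex. We also consider more permissive rules.

\begin{definition}
Let $R\geq 0$. A gluing $e$ has \emph{range $R$} if it closes a cycle in which every facet has a vertex at distance at most $R$ from a vertex of the ridge $e$. We denote by $\delta^{(R)}(S)$ the least number of gluings which do not have range $R$ in a gluing sequence of $S$.
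\end{definition}

A $(d-1)$-local gluing has range 0. Counting all the gluings gives an upper bound on the defects, so that
\begin{equation} \label{Chain}
\delta^{(R)}(S) \leq \delta_{d-1}(S) \leq \dotsb \leq \delta_2(S) \leq \delta_1(S) \leq \frac{d-1}{2}\,N+1.
\end{equation}

\subsection{Bubbles}

Here a \emph{bubble} is a ball $B$ obtained from a $d$-sphere by deleting the interior of one facet. Its boundary is that of a $d$-simplex. We \emph{insert} $B$ in a triangulation by substituting it for a facet. The result is again a simplicial complex, since every face of $B$ outside $\partial B$ has an interior vertex, and it has the same PL type.

A \emph{copy} of $B$ in $S$ is a subcomplex isomorphic to $B$, and two copies are \emph{disjoint} if they share no facet. An interior point of a copy lies in no facet outside that copy. Since the boundary vertices are pairwise adjacent, distances between vertices of a copy are the same in $B$ as in $S$.

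\section{Topology} \label{sec:Topology}

\subsection{Gluings and generators}

For a path-connected space $Q$ with finitely generated fundamental group, set
\begin{equation}
h(Q) = \log_6 \bigl|\Hom(\pi_1(Q), \mathfrak{S}_3)\bigr|,
\end{equation}
where $\mathfrak{S}_3$ is the symmetric group on three letters. Every generating set of $\pi_1(Q)$ has at least $h(Q)$ elements, and $h$ is additive under free products of fundamental groups.

\begin{lemma} \label{lemma:Generators}
Let $f: G\to Q$ be continuous and surjective on fundamental groups. Call a gluing \emph{trivial} if it closes a cycle whose image under $f$ is null-homotopic. Then every gluing sequence has at least $h(Q)$ non-trivial gluings.
\end{lemma}

{\bf Proof.} Let $H_i$ be the image of $\pi_1(G_i)$ in $\pi_1(Q)$. The group $H_{N-1}$ is trivial and the last one is $\pi_1(Q)$. Now $\pi_1(G_i)$ is generated by $\pi_1(G_{i-1})$ and by any one cycle closed by $e_i$, joined to the base point within $G_{i-1}$. Hence $H_i = H_{i-1}$ if $e_i$ is trivial, and $H_i$ needs at most one more generator otherwise. \qed

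\medskip
The lemma applies to the inclusion $G\subset S\setminus L$ whenever $L$ is a subcomplex of dimension at most $d-2$. Indeed, by general position every loop of $S\setminus L$ can be pushed off the $(d-2)$-skeleton of $S$, and the complement of this skeleton deformation retracts onto $G$.

\subsection{Knots which meet few facets}

\begin{lemma} \label{lemma:Knot}
There is a constant $s=s(d)$ with the following property. For every integer $q\geq 1$, there are a $d$-sphere $Z$ and a subcomplex $L$ of dimension $d-2$ such that $L$ meets at most $s$ facets, some facet is disjoint from $L$, and $h(Z\setminus L)\geq q/2$.
\end{lemma}

The proof combines Artin's spinning construction \cite{Artin} with a standard way to extend a triangulation from the boundary of a manifold, see \cite{Armstrong}.

\medskip
{\bf Proof.} Let $\alpha$ be a properly embedded PL arc in the ball $D^3$, knotted as the connected sum of $q$ trefoils. This knot has $3^{q+1}$ Fox 3-colorings, and each of them defines a different homomorphism to $\mathfrak{S}_3$. Therefore $h(D^3\setminus\alpha)\geq q/2$. Consider
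\begin{equation}
\Sigma = \partial(D^3\times D^{d-2}), \qquad L = \Sigma\cap(\alpha\times D^{d-2}) = \partial(\alpha\times D^{d-2}).
\end{equation}
These are PL spheres of dimensions $d$ and $d-2$. The first projection maps $\Sigma\setminus L$ to $D^3\setminus\alpha$, and it has the section $x\mapsto (x,y)$ for any $y\in\partial D^{d-2}$. It is thus surjective on fundamental groups, and $h(\Sigma\setminus L)\geq q/2$. A tube $D^2\times\alpha$ around the arc gives a neighborhood $W\cong D^2\times S^{d-2}$ of $L$ in $\Sigma$, in which $L$ is the core $\{0\}\times S^{d-2}$.

Fix a simplicial complex $W_0$ which triangulates $D^2\times S^{d-2}$ and has the core as a subcomplex. Let $s$ be its number of facets. This choice does not depend on $q$. For instance when $d=3$, the product of a 3-cycle with a disc made of three triangles gives $s=27$.

Triangulate $\Sigma$ so that $W$ is a subcomplex which subdivides $W_0$, and let $X$ be the closure of $\Sigma\setminus W$. Then $\partial X$ is a subdivision of $\partial W_0$. We triangulate a collar $\partial W\times[0,1]$ with $\partial W_0$ at one end and $\partial X$ at the other. To do so, take the faces $\sigma$ of $\partial W_0$ by increasing dimension, and cone the boundary of the prism $\sigma\times[0,1]$, which is already triangulated, from an interior point.

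Let $Z$ be the union of $W_0$, the collar and $X$. It is a simplicial complex, because every face of the collar outside its two ends contains a cone point. By the collaring theorem, the pair $(Z,L)$ is PL homeomorphic to $(\Sigma,L)$. Since $L$ lies in the interior of $W_0$, it meets no facet of the collar or of $X$. \qed

\medskip
This already answers Mogami's question. A gluing which closes a cycle of $G_v$ with $v\notin L$ is trivial for the inclusion $G\subset Z\setminus L$, since the cycle lies in $\st(v)$. At most $(d+1)s$ ridges contain a vertex of $L$. Lemma \ref{lemma:Generators} thus gives
\begin{equation} \label{FirstBound}
\delta_{d-1}(Z) \geq \frac{q}{2} - (d+1)s,
\end{equation}
which is positive for large $q$.

\section{Maximizing the defect} \label{sec:Maximizing}

\subsection{A knotted bubble}

We now turn \eqref{FirstBound} into an obstruction which adds up under insertions and applies to any fixed range.

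\begin{proposition} \label{prop:Bubble}
For all $d\geq 3$ and $R\geq 0$, there is a bubble $B$ such that every triangulation $S$ containing $j$ pairwise disjoint copies of $B$ satisfies $\delta^{(R)}(S)\geq j$.
\end{proposition}

{\bf Proof.} Choose $r$ such that
\begin{equation} \label{Mesh}
(2R+4)\Bigl(\frac{d}{d+1}\Bigr)^r < \frac{1}{d+1},
\end{equation}
and set $p = ((d+1)!)^r$ and $q = 2(d+1)ps+2$. Let $(Z,L)$ be given by Lemma \ref{lemma:Knot}. Let $Z'$ be the $r$-th barycentric subdivision of $Z$, in which each facet is cut into $p$ facets. Pick a facet $F$ of $Z'$ inside a facet of $Z$ which is disjoint from $L$. The bubble $B$ is $Z'$ minus the interior of $F$. Below, open stars and barycentric coordinates are those of $Z$.

\paragraph{Small sets lie in open stars.}
Let $Y$ be a non-empty union of facets of $Z'$ whose vertices are pairwise at distance at most $2R+4$. We claim that $Y\subset\st(v)$ for some vertex $v$ of $Z$. Take a vertex $x$ of $Y$, and $v$ such that $\lambda_v(x)\geq 1/(d+1)$. Each barycentric subdivision multiplies the largest variation of $\lambda_v$ along an edge by at most $d/(d+1)$. By \eqref{Mesh}, $\lambda_v$ is positive at all vertices of $Y$, hence on $Y$.

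\paragraph{The target space.}
Let $B_1, \dotsc, B_j$ be disjoint copies of $B$ in $S$, and $L_i\subset B_i$ the copy of $L$. The complement in $S$ of the interiors of the $B_i$ is connected, because a path which crosses $B_i$ can be rerouted along $\partial B_i$. Collapse it to a point in $S\setminus(L_1\cup\dotsb\cup L_j)$. The quotient $Q$ is a wedge of $j$ copies of $(Z\setminus L)/F$. As $F$ is contractible,
\begin{equation} \label{WedgeBound}
h(Q) = j\,h(Z\setminus L) \geq j\bigl((d+1)ps+1\bigr).
\end{equation}
Collapsing a connected subcomplex is surjective on fundamental groups. So is the inclusion of $G$ in $S\setminus(L_1\cup\dotsb\cup L_j)$. Lemma \ref{lemma:Generators} therefore applies to the composite map $f:G\to Q$.

\paragraph{Gluings of range $R$.}
Let $e$ be a gluing of range $R$ in a gluing sequence of $S$, and $\gamma$ a cycle as in the definition. The vertices of the facets of $\gamma$ are pairwise at distance at most $2R+3$. For each $i$ such that $\gamma$ visits $B_i$, let $Y_i\subset Z'$ be the union of the facets of $\gamma$ in $B_i$, together with $F$ if $\gamma$ crosses $\partial B_i$. The vertices of $Y_i$ are pairwise at distance at most $2R+4$, so $Y_i\subset\st(v_i)$ for some vertex $v_i$ of $Z$.

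Suppose that no $v_i$ belongs to $L$, so that each $\st(v_i)$ is a contractible subset of $Z\setminus L$. If $\gamma$ stays inside one copy, then $f(\gamma)$ is null-homotopic. Otherwise $f(\gamma)$ is a product, possibly empty, of loops given by the passages of $\gamma$ through the copies. A passage through $B_i$ is an arc of $Y_i$ with both ends in $F$. Closing it within $F$ gives a loop of $\st(v_i)$, so its image in $Q$ is null-homotopic. In both cases $e$ is trivial.

Suppose now that some $v_i$ belongs to $L$. Then $\st(v_i)$ does not contain $F$, so $\gamma$ stays inside $B_i$. All its facets, including the two ends of $e$, lie in facets of $Z$ which meet $L$. This leaves at most $(d+1)ps$ possibilities for $e$ in each copy.

At most $j(d+1)ps$ gluings of range $R$ are thus non-trivial. By Lemma \ref{lemma:Generators} and \eqref{WedgeBound}, at least $j$ gluings do not have range $R$. \qed

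\subsection{Spheres of linear defect}

\begin{theorem} \label{thm:Main}
For all $d\geq 3$ and $R\geq 0$, there are constants $c>0$ and $\Delta$, and infinitely many $d$-spheres $S$ with vertex degrees at most $\Delta$, such that
\begin{equation}
\delta_{d-1}(S)\geq \delta^{(R)}(S)\geq cN,
\end{equation}
where $N$ is the number of facets of $S$. These spheres are not $t$-LC for any $t\leq d-1$. In particular, not all triangulated 3-spheres are obtained by Mogami's rule.
\end{theorem}

By \eqref{Chain}, the order of magnitude is optimal.

\medskip
{\bf Proof.} Let $B$ be the bubble of Proposition \ref{prop:Bubble}, with $b$ facets. Let $H$ be the boundary of the $(d+1)$-ball with facets $\{i, i+1, \dotsc, i+d+1\}$ for $1\leq i\leq k$. It is a $d$-sphere whose degrees are at most $2d+2$ and whose number $n$ of facets tends to infinity with $k$. Insert $B$ in every facet of $H$. This gives a sphere with $N=bn$ facets and $n$ disjoint copies of $B$, and its degrees are bounded in terms of $d$ and $b$. Proposition \ref{prop:Bubble} concludes, with $c=1/b$. \qed

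\subsection{Gluings of octahedra and intermediate rules}

The obstruction is already present in the family studied in \cite{BonzomLionni}. In terms of vertex colors, a simplicial 3-sphere is a gluing of octahedra if its vertices are properly colored with $0,1,2,3$ and the link of every vertex of color 0 is an octahedron.

\begin{proposition}
There are gluings of octahedra which are simplicial 3-spheres and have arbitrarily large defect $\delta_2$.
\end{proposition}

{\bf Proof.} Take $(Z,L)$ from Lemma \ref{lemma:Knot} with $d=3$. Cut each tetrahedron into four cubes, whose vertices are the barycenters of its faces. Color a barycenter 2 or 3 according to the parity of the dimension of its face. Then cone each square from a center of color 0, and each cube from a center of color 1. The result $Z'$ is properly colored and has 96 tetrahedra in each tetrahedron of $Z$. The link of a vertex of color 0 is the suspension of a 4-cycle, so $Z'$ is a gluing of octahedra.

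The open star of a vertex $x$ of $Z'$ is contained in the open star of any vertex $v$ of $Z$ with $\lambda_v(x)>0$. A 2-local gluing of $Z'$ is therefore trivial for the inclusion in $Z\setminus L$, unless its two tetrahedra lie in tetrahedra of $Z$ which meet $L$. Lemma \ref{lemma:Generators} gives $\delta_2(Z')\geq q/2-384s$. \qed

\begin{proposition}
For $2\leq t\leq d-1$, there is a $d$-sphere which is $(t+1)$-LC but not $t$-LC.
\end{proposition}

{\bf Proof.} Take $(Z,L)$ from Lemma \ref{lemma:Knot} in dimension $t+1$, with $s=s(t+1)$. Let $(S,L')$ be its $k$-fold suspension, where $k=d-1-t$. Then $L'$ has dimension $d-2$ and $S\setminus L'$ deformation retracts onto $Z\setminus L$. A face of $S$ of dimension $k$ has at most $k$ suspension vertices, so it contains a vertex $v$ of $Z$. A $t$-local gluing thus closes a cycle in $\st(v)$ for such a vertex, and it is trivial unless $v\in L$. At most $2^ks$ facets of $S$ contain a vertex of $L$. Hence $\delta_t(S)\geq q/2-(d+1)2^ks$, which is positive for large $q$.

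The sphere $Z$ is $(t+1)$-LC because it has dimension $t+1$. It remains to check that suspension preserves the property of being $u$-LC, for $u\geq 1$. Use the given spanning tree in both cones, and join the two trees by one ridge of the equator. Perform the given gluings in each cone. They remain $u$-local, since the apex can be added to the shared face. Finally, glue the remaining ridges of the equator, each one after a ridge of the equator with which it shares a face of codimension two. This closes the 4-cycle around that face, so these gluings are 1-local. \qed

\section{Enumeration} \label{sec:Enumeration}

\subsection{Planar maps and their faces} \label{sec:Maps}

If $\tau$ has dimension $d-3$, its link is a triangulated 2-sphere and $G_\tau$ is a cubic planar map without loops. Let $\Gamma$ be the disjoint union of these maps, each drawn on its own sphere. A node of $\Gamma$ is a facet together with one of its $(d-3)$-faces, so $\Gamma$ has $\nu=\binom{d+1}{3}N$ nodes and $3\nu$ corners. Every edge of $\Gamma$ lies over an edge of $G$. These maps play the role of the colored submaps of \cite{BonzomLionni}.

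Let $P$ be a spanning subgraph of $\Gamma$. We think of the other edges as unhooked, each leaving two free half-edges. A component $X$ of $P$ is a planar map, and each of its faces carries a cyclic sequence of free half-edges. Up to reversal, these sequences depend only on the identifications of ridges under the edges of $X$. Indeed, they are the boundary cycles of the surface obtained by gluing the corresponding triangles of the link along those edges.

A \emph{region} of $P$ is a connected component of the complement of $P$ in the spheres. Its \emph{weight} $w$ is the number of corners of $\Gamma$ which it contains.

Let $X$ and $Y$ be two components of $P$ joined in $\Gamma$ by an edge $f_0$. We \emph{merge} them by adding to $P$ all the edges of $\Gamma$ between $X$ and $Y$. Since $X$ and $Y$ are connected and disjoint, each lies in a single face of the other, and these two faces intersect in an annulus. The added edges cross this annulus, say in the cyclic order $f_0, \dotsc, f_j$. The first one merges the two faces and each of the others splits a face. The annulus is thus cut into discs $D_0, \dotsc, D_j$, where $D_i$ lies between $f_i$ and $f_{i+1}$, with indices modulo $j+1$.

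Let $a_i$ and $b_i$ be the numbers of free half-edges of $X$ and of $Y$ which point into $D_i$. A thin strip along the boundary of $D_i$ lies in one region $F_i\subset D_i$ of the new subgraph. Each free half-edge is followed by a corner, so $w(F_i)\geq\max(1,a_i+b_i)$. The regions $F_0, \dotsc, F_j$ are disjoint, and they lie in the region $F$ of the old subgraph which borders $X$ inside the annulus. Choose an index $i^*$ which maximizes $w(F_i)$ and call the regions $F_i$ with $i\neq i^*$ \emph{light}. A light region satisfies $w(F_i)\leq w(F)/2$.

The next lemma is the usual argument of charging the smaller side.

\begin{lemma} \label{lemma:Light}
In any sequence of merges, and for every $k\geq 0$, at most $3\nu/2^k$ light regions have their weight in $[2^k, 2^{k+1})$.
\end{lemma}

{\bf Proof.} Light regions from the same merge are disjoint. Suppose that two light regions from different merges intersect. Regions only get subdivided, so the region $F$ from which the later one was cut is contained in the earlier one. The later one therefore has at most half the weight of the earlier one. Hence the light regions with weight in $[2^k,2^{k+1})$ are pairwise disjoint, and their total weight is at most $3\nu$. \qed

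\subsection{Enumeration at fixed defect}

The case $m=0$ of the following theorem is the exponential bound of \cite{BenedettiPavelka}, which goes back to \cite{Mogami} for $d=3$ and also relies on the planarity of the links.

\begin{theorem} \label{thm:Count}
For every $d\geq 3$ there is a constant $C$ such that, for all $N$ and $m$, at most $C^N N^m$ triangulations with $N$ facets satisfy $\delta_2\leq m$.
\end{theorem}

{\bf Proof.} By \eqref{Chain} we may assume $m\leq (d+1)N/2$. Fix a gluing sequence of $S$ in which at most $m$ gluings are not 2-local. Call these gluings and the edges of the spanning tree the \emph{seeds}. We show that $S$ is determined by the complex glued along the seeds and by $O(N)$ further bits. Implied constants depend only on $d$.

\paragraph{The seeds.}
A tree of simplices is described by exploring it depth first and recording, for each facet, which of its ridges lead to new facets. This gives at most $2^{(d+1)N}$ possibilities, and it labels the facets and their vertices. The other seeds are given by a set of at most $2m$ boundary ridges, a pairing of them, and a bijection between the vertices in each pair. There are at most $2^{(d+1)N}\bigl((d+1)N\,d!\bigr)^m$ such choices. Altogether there are $e^{O(N)}N^m$ possibilities for the seeds.

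\paragraph{The exploration.}
We maintain a set $A$ of edges of $G$ and a spanning subgraph $P$ of $\Gamma$ whose edges lie over $A$. Initially $A$ is the set of seeds and $P$ has no edges. As long as some edge of $\Gamma$ over $A$ is missing from $P$, take the first one $f_0$, for a fixed order on the labeled half-edges. Merge the components of its two ends, and add to $A$ the edges of $G$ under the new edges of $P$.

At every stage, each edge of $\Gamma$ whose ends are in the same component of $P$ belongs to $P$. This holds initially because $\Gamma$ has no loops, and merges preserve it. In particular the ends of $f_0$ do lie in distinct components.

When the exploration stops, $A$ contains all the edges of $G$. Otherwise, let $e$ be the first edge of the gluing sequence outside $A$. It is not a seed, so it is 2-local, and its ends are joined in some map $G_\tau$ by earlier edges. Those lie over $A$ and hence belong to $P$. The edge of $G_\tau$ over $e$ then belongs to $P$ as well, so that $e\in A$, a contradiction.

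\paragraph{The code.}
At the start of a merge, the identifications along $A$ are known. They determine $f_0$ and the two cyclic sequences of free half-edges which contain its halves. With the notation of Section \ref{sec:Maps}, we record
\begin{itemize}
\item the direction of each of these two sequences in which $f_0, f_1, \dotsc, f_j$ appear in this order,
\item the integers $j$ and $i^*$, in unary,
\item the pairs $(a_i,b_i)$ for $i\neq i^*$,
\item for each of $f_1, \dotsc, f_j$, the identification of the two ridges under it, among at most $d!$.
\end{itemize}
Walking forward from $f_0$ locates the half-edges of $f_1, \dotsc, f_{i^*}$, and walking backward locates those of $f_j, \dotsc, f_{i^*+1}$. The record thus determines the new $P$ and $A$, and the successive records determine $S$.

A merge adds $j+1$ edges to $P$, and $\Gamma$ has $3\nu/2$ edges. All the items except the third therefore take $O(\nu)$ bits in total. For the third, write an integer $x\geq 0$ in a prefix code of length at most $2\log_2(x+1)+1$. A light region with weight in $[2^k,2^{k+1})$ then costs at most $4k+6$ bits. By Lemma \ref{lemma:Light}, the total is at most
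\begin{equation}
\sum_{k\geq 0} \frac{3\nu}{2^k}\,(4k+6) = 60\,\nu.
\end{equation}
Since $\nu=O(N)$, this proves the theorem. \qed

\subsection{Typical spheres}

Let $s_N$ be the number of $d$-spheres with $N$ facets, and call $N$ \emph{admissible} if $s_N>0$. We will use that a triangulation with $N$ facets has at most $(d+1)!\,N$ automorphisms, since an automorphism is determined by its restriction to one facet.

\begin{lemma} \label{lemma:Limit}
The sequence $s_N^{1/N}$ has a limit $\lambda\in[1,\infty]$ along the admissible values of $N$.
\end{lemma}

{\bf Proof.} Insertions show that the integers $N-2$, for $N$ admissible, are closed under addition. They thus include all large multiples of their greatest common divisor. Fix an admissible $N_0$. For $N$ admissible and large, set $j=\lfloor N/N_0\rfloor$ and $n=N-j(N_0-2)$. Then $n\geq 2j$ and $n$ is admissible.

Fix a sphere $H$ with $n$ facets, $j$ of which are marked and ordered. For each of the $s_{N_0}^j$ sequences of $j$ spheres with $N_0$ facets, turn these spheres into bubbles and insert them in the marked facets. This gives a sphere with $N$ facets.

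To recover the sequence from this sphere, it is enough to know three things. The first is the set of dual edges which leave the inserted bubbles. It has at most $(d+1)j$ elements among $(d+1)N/2$, which gives at most $(eN_0)^{(d+1)j}$ choices. The second is which components of the remaining graph are the bubbles, with at most $2^{(d+1)j+1}$ choices. The third is an isomorphism to $H$ from the sphere obtained by replacing each bubble with a facet. Therefore
\begin{equation}
s_N \geq \frac{1}{2\,(d+1)!\,N}\left(\frac{s_{N_0}}{(2eN_0)^{d+1}}\right)^{j}.
\end{equation}
This gives $\liminf s_N^{1/N}\geq \bigl(s_{N_0}(2eN_0)^{-d-1}\bigr)^{1/N_0}$. We conclude by letting $N_0$ tend to infinity along a sequence which realizes the upper limit. \qed

\begin{theorem} \label{thm:Rare}
Let $\cC$ be a family of $d$-spheres, with $c_N$ members having $N$ facets. Assume that $c_N\leq e^{O(N)}$ and that, for some $R$, we have $\delta^{(R)}=o(N)$ uniformly on $\cC$. Then there is $\eta>0$ such that $c_N\leq e^{-\eta N}s_N$ for all large $N$.

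In particular, for every $K$, a uniformly random $d$-sphere with $N$ facets satisfies
\begin{equation}
\delta_2 > K\,\frac{N}{\log N}
\end{equation}
except with exponentially small probability.
\end{theorem}

The proof adapts the insertion argument used for submaps of maps by Bender, Gao and Richmond \cite{BGR}.

\medskip
{\bf Proof.} We may assume that $\cC$ is infinite, so that $\mu=\limsup c_N^{1/N}$ lies in $[1,\infty)$. By Lemma \ref{lemma:Limit}, it suffices to prove that $\lambda>\mu$.

Let $B$ be the bubble of Proposition \ref{prop:Bubble}, with $b$ facets. The facets of a copy of $B$ are visited by a walk of length at most $2b$ in the dual graph, starting from any one of them. A facet of a triangulation thus belongs to at most $a=(d+1)^{2b+1}$ copies. Choose $\varepsilon\in(0,1)$ such that
\begin{equation} \label{Epsilon}
\varepsilon^{-1}\,2^{-2ab} \geq 2\mu^{b-1}.
\end{equation}

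Take $S\in\cC$ with $n$ facets and a set $I$ of $k=\lfloor\varepsilon n\rfloor$ facets. Inserting $B$ in each facet of $I$ gives a sphere $S^*$ with $N=n+(b-1)k$ facets. We bound the number of copies of $B$ in $S^*$. At most $abk$ of them contain an inserted facet, and the others are copies in $S$. By Proposition \ref{prop:Bubble}, a maximal family of disjoint copies in $S$ has at most $\delta^{(R)}(S)$ members. Every copy in $S$ shares a facet with one of them, so there are at most $ab\,\delta^{(R)}(S)=o(n)$ copies in $S$. For large $n$, the sphere $S^*$ thus contains at most $2abk$ copies of $B$.

The pair $(S,I)$ is determined by $S^*$ and the set of inserted copies. Hence each $S^*$ comes from at most $2^{2abk}$ pairs up to isomorphism. Using $\binom{n}{k}\geq (n/k)^k\geq\varepsilon^{-k}$ and \eqref{Epsilon}, we find
\begin{equation}
s_N \;\geq\; \frac{c_n\binom{n}{k}}{(d+1)!\,n}\;2^{-2abk} \;\geq\; \frac{c_n\,\mu^{(b-1)k}\,2^k}{(d+1)!\,n}.
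\end{equation}
Along a sequence of $n$ such that $c_n^{1/n}\to\mu$, this reads $s_N\geq\mu^N\,2^{\varepsilon n-o(n)}$. Since $N\leq bn$, we get $\lambda\geq 2^{\varepsilon/b}\mu>\mu$.

For the last statement, let $\cC$ be the family of spheres with $\delta_2\leq KN/\log N$. It is exponentially bounded by Theorem \ref{thm:Count}, and $\delta^{(0)}=o(N)$ on $\cC$ by \eqref{Chain}. \qed

\section{Conclusion}

We have shown that Mogami's rule does not generate all triangulated 3-spheres, and that no rule of bounded range does so in any dimension $d\geq 3$. The largest defect of a sphere with $N$ facets is of order $N$. The 2-LC spheres remain exponentially many when $O(N/\log N)$ exceptional gluings are allowed, but they also remain exponentially rare among all spheres.

These results do not decide whether $s_N$ is exponentially bounded, that is, whether the limit $\lambda$ of Lemma \ref{lemma:Limit} is finite. They show that such a bound cannot come from assembling every sphere with gluings of bounded range, even with $o(N)$ exceptions.

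The spheres of Theorem \ref{thm:Main} are nevertheless easy to describe, since they consist of copies of one bubble. Their non-local gluings can all be confined to the bubbles, so they have a range which exceeds $R$ but does not grow with $N$. This suggests allowing all ranges at once and charging each gluing the logarithm of the number of ridges to which it could have been attached within its range. It would be interesting to know whether every 3-sphere has a gluing sequence of total charge $O(N)$, as the light regions do in the proof of Theorem \ref{thm:Count}.

\end{document}
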